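\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,esint}
\usepackage[vmargin=3.5cm]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\Rset}{\mathbb{R}}
\newcommand{\Zset}{\mathbb{Z}}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}

\title[Sums of fractional Sobolev spaces on irregular open sets]{Metric characterization of sums of fractional Sobolev spaces on irregular open sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rodiac and Van Schaftingen proved that when $\Omega$ is $\Rset^n$ or a bounded Lipschitz domain, a function $u$ belongs to $\dot W^{s_1,p_1}(\Omega)+\dots+\dot W^{s_\ell,p_\ell}(\Omega)$ exactly when
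\[
\iint_{\Omega\times\Omega}\min_{1\le i\le\ell}\frac{|u(x)-u(y)|^{p_i}}{|x-y|^{n+s_ip_i}}\dif x\dif y<+\infty .
\]
We show that, unless all the pairs $(s_i,p_i)$ coincide, this criterion is valid on every open set if and only if $s_1p_1=\dots=s_\ell p_\ell$ and $(1-s_i)p_i>n-1$ for each $i$. We also determine the exponents for which it is valid on every bounded open set; they include the case $s_1=\dots=s_\ell$. Finally, we characterize the connected open sets on which the associated estimate holds for all exponents.
\end{abstract}

\maketitle

\section{Introduction}

For a nonempty open set $\Omega\subset\Rset^n$, $s\in(0,1)$ and $p\in[1,+\infty)$, the space $\dot W^{s,p}(\Omega)$ consists of the measurable functions $u:\Omega\to\Rset$ with finite Gagliardo energy
\[
|u|_{W^{s,p}(\Omega)}^p=\iint_{\Omega\times\Omega}\frac{|\delta u(x,y)|^p}{|x-y|^{n+sp}}\dif x\dif y,
\qquad \delta u(x,y)=u(x)-u(y).
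\]
Given $s_1,\dots,s_\ell\in(0,1)$ and $p_1,\dots,p_\ell\in[1,+\infty)$, we write $\gamma_i=n+s_ip_i$ and $\cE_i(u)=|u|^{p_i}_{W^{s_i,p_i}(\Omega)}$, and we compare the quantities
\[
\cS(u)=\inf_{u_1+\dots+u_\ell=u}\ \sum_{i=1}^\ell\cE_i(u_i),
\qquad
\cM(u)=\iint_{\Omega\times\Omega}\min_{1\le i\le\ell}\frac{|\delta u(x,y)|^{p_i}}{|x-y|^{\gamma_i}}\dif x\dif y .
\]
The first one uses the addition of $\Rset$, whereas the second one only involves distances between values of $u$. Motivated by lifting problems, Rodiac and Van Schaftingen \cite{RVS} showed that $\cM(u)\le C\cS(u)$ on any domain. They also showed that on $\Rset^n$, on bounded Lipschitz domains and on compact Lipschitz manifolds,
\begin{equation}\label{E}
\cS(u)\le C\cM(u)\qquad\text{for every measurable }u:\Omega\to\Rset ,
\end{equation}
and therefore
\begin{equation}\label{I}
\dot W^{s_1,p_1}(\Omega)+\dots+\dot W^{s_\ell,p_\ell}(\Omega)=\{u\ ;\ \cM(u)<+\infty\}.
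\end{equation}
They suggested that their assumptions on $\Omega$ could be weakened, because fractional Sobolev functions can be extended from any domain satisfying a measure density condition \cite{Zhou}.

We determine exactly when the assumptions on $\Omega$ can be removed altogether.

\begin{theorem}\label{thm_all}
The following are equivalent:
\begin{enumerate}
\item[(i)] the identity \eqref{I} holds for every open set $\Omega\subset\Rset^n$;
\item[(ii)] the estimate \eqref{E} holds for every open set $\Omega\subset\Rset^n$, with a constant independent of $\Omega$;
\item[(iii)] either all the pairs $(s_i,p_i)$ coincide, or
\[
s_1p_1=\dots=s_\ell p_\ell\qquad\text{and}\qquad\min_{1\le i\le\ell}\,(1-s_i)p_i>n-1 .
\]
\end{enumerate}
\end{theorem}

On bounded sets more exponents are allowed.

\begin{theorem}\label{thm_bounded}
Number the exponents so that $p_1=\min_ip_i$ and $s_1\le s_i$ whenever $p_i=p_1$. The identity \eqref{I} holds for every bounded open set $\Omega\subset\Rset^n$ if and only if
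\begin{enumerate}
\item[(a)] $s_1=\min_is_i$, or
\item[(b)] $(1-s_1)p_1>n-1$ and, for some $j$, $s_j=\min_is_i$ and $s_jp_j=s_1p_1=\min_is_ip_i$.
\end{enumerate}
\end{theorem}

For two spaces with $p_1<p_2$, the condition says that either $s_1\le s_2$, or $s_1p_1=s_2p_2$ and $(1-s_1)p_1>n-1$. Theorem~\ref{thm_bounded} covers $\dot W^{s,p}(\Omega)+\dot W^{s,q}(\Omega)$ for all $s,p,q$ and $n$; in general neither of these two spaces contains the other, even on a ball \cite{MS}. When $n\ge2$, the counterexamples in both theorems can be taken connected.

The case where $s_ip_i$ does not depend on $i$ is the one related to liftings; Van Schaftingen \cite{VS} has obtained a companion characterization of $\dot W^{s,p}+\dot W^{1,sp}$ on compact manifolds. In this case, a failure of \eqref{I} cannot be repaired by choosing another formula.

\begin{theorem}\label{thm_lattice}
Assume that $s_1p_1=\dots=s_\ell p_\ell$, that the $p_i$ are not all equal and that $\min_i(1-s_i)p_i\le n-1$. There exist a bounded connected open set $\Omega\subset\Rset^n$ and a function $u\in\dot W^{s_1,p_1}(\Omega)+\dots+\dot W^{s_\ell,p_\ell}(\Omega)$ such that $|u|$ does not belong to this sum.
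\end{theorem}

On such a set, the sum is not described by the finiteness of any quantity that is nondecreasing with respect to $|\delta u|$.

We next fix the domain. We set $V(x,r)=|\Omega\cap B(x,r)|$ and we consider the condition
\begin{equation}\label{V}
V(x,R)\le C\Bigl(\frac Rr\Bigr)^\beta V(x,r)\qquad\text{for all }x\in\Omega\text{ and }0<r\le R .
\end{equation}

\begin{theorem}\label{thm_pair}
Let $\Omega\subset\Rset^n$ be open and connected. Let $\ell=2$, $p_1\ne p_2$, $s_1p_1<s_2p_2$ and $(1-s_i)p_i>n-1$ for $i=1,2$. Then \eqref{E} holds if and only if \eqref{V} holds for some $\beta<n+s_1p_1$.
\end{theorem}

A \emph{cut-off} for $B(x,r)$ is a measurable function $\chi:\Omega\to[0,1]$ that equals $1$ on $\Omega\cap B(x,r)$ and vanishes outside $B(x,2r)$.

\begin{theorem}\label{thm_domain}
Let $\Omega\subset\Rset^n$ be open and connected. The estimate \eqref{E} holds for every $\ell$ and all exponents if and only if \eqref{V} holds for every $\beta>n$ and, for every $s\in(0,1)$ and $p\in[1,+\infty)$, there is a constant $C$ such that each ball $B(x,r)$ with $x\in\Omega$ has a cut-off $\chi$ satisfying
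\begin{equation}\label{cap}
|\chi|^q_{W^{s,q}(\Omega)}\le C\,\frac{V(x,r)^2}{r^{n+sq}}\qquad\text{for all }q\in[1,p].
\end{equation}
\end{theorem}

For arbitrary fixed exponents, Proposition~\ref{prop_suff} gives a sufficient condition on the domain that contains the theorem of \cite{RVS}. We do not characterize all the pairs formed by a domain and a family of exponents, and the necessity in Theorems~\ref{thm_pair} and~\ref{thm_domain} concerns \eqref{E} rather than \eqref{I}. Remark~\ref{rem_cusp} shows however that \eqref{I} itself fails, for suitable exponents, on every outward power cusp.

\bigbreak

The proof in \cite{RVS} splits the gradient of an extension to a half-space. Since functions on an arbitrary open set cannot be extended to $\Rset^n$, we work on $\Omega$ and split a telescopic series built from partitions of unity (Section~\ref{sec_part}). Such series are familiar from the description of function spaces on doubling spaces by hyperbolic fillings \cite{BSS,Soto}. The Besov spaces considered there correspond to the kernel $V(x,|x-y|)^{-1}|x-y|^{-sp}$, which is comparable to the Gagliardo kernel under a measure density condition but not in general.

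For Theorem~\ref{thm_all}, no doubling property is available, and we replace the dyadic scales by the level sets of a potential of $\Omega$ (Section~\ref{sec_all}). This is in the spirit of Tolsa's generations of cubes for non-doubling measures \cite{Tolsa} and of Shen's critical radius \cite{Shen}. The cut-offs come from the maximal function argument that produces balls with thin boundaries (see \cite{TolsaBook}); this is where the condition $(1-s_i)p_i>n-1$ enters. For Theorem~\ref{thm_bounded}, we remove a H\"older continuous part of $u$, and we control the errors by an $L^2$ estimate on the density of $\Omega$ (Section~\ref{sec_bounded}). The counterexamples are assembled from finite configurations of points (Section~\ref{sec_counter}). Section~\ref{sec_domain} treats a given domain. Capacity upper bounds such as \eqref{cap}, and the partitions of unity they provide, are standard in the theory of $p$-energies (see for example \cite{BPY,Yang}).

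\section{Decomposition along partitions of unity}\label{sec_part}

In this section we reduce the decomposition of a function to the construction of partitions of unity.

We write $A\lesssim B$ when $A\le CB$ with a constant depending only on $n$, on the exponents and on the constants in the assumptions, and $A\simeq B$ when $A\lesssim B\lesssim A$. Integration variables range over $\Omega$ unless stated otherwise. If $\Phi(t)=\min_i\alpha_it^{p_i}$ with $\alpha_i>0$, then $\Phi(t+t')\lesssim\Phi(t)+\Phi(t')$. By \cite[Lemma 3.2]{RVS}, we also have, for every probability measure $\mu$ and every measurable $f\ge0$,
\begin{equation}\label{jensen}
\Phi\Bigl(\int f\dif\mu\Bigr)\le\ell^{\max_ip_i}\int\Phi(f)\dif\mu .
\end{equation}
By Fubini's theorem, a function with $\cM(u)<+\infty$ is integrable on bounded subsets of $\Omega$.

\begin{proposition}\label{prop_synth}
For each $m\in\Zset$, let $(\varphi_a)_{a\in A_m}$ be a countable family of nonnegative measurable functions on $\Omega$ with sum $1$, at most $N$ of which are nonzero at any point. Let $\Gamma_m$ be the set of $(a,b)\in A_m\times A_{m+1}$ with $\varphi_a\varphi_b\not\equiv0$. Let $(P_j)_{j\in\Zset}$ be measurable sets covering $\Omega\times\Omega$ outside the diagonal. Assume that for some $\eps>0$ and some numbers $w^i_{ab}\ge0$,
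\begin{equation}\label{decay}
\iint_{P_j}\frac{|\delta(\varphi_a\varphi_b)|^{p_i}}{|x-y|^{\gamma_i}}\lesssim2^{-\eps|j-m|}w^i_{ab}\qquad\text{for all $i,j,m$ and }(a,b)\in\Gamma_m .
\end{equation}
Let $c_a\in\Rset$ and $U_m=\sum_{a\in A_m}c_a\varphi_a$. If $U_m\to u$ almost everywhere as $m\to+\infty$, and if $\delta U_m\to0$ in measure on bounded subsets of $\Omega\times\Omega$ as $m\to-\infty$, then
\[
\cS(u)\lesssim\sum_{m\in\Zset}\ \sum_{(a,b)\in\Gamma_m}\min_{1\le i\le\ell}w^i_{ab}|c_a-c_b|^{p_i}.
\]
\end{proposition}

Here and below, the index sets $A_m$ are regarded as disjoint.

\begin{proof}
We assume that the right-hand side is finite. We partition $\Gamma_m$ into sets $\Gamma_m^1,\dots,\Gamma_m^\ell$ so that on $\Gamma^i_m$ the minimum is attained at the index $i$, and we set
\[
G_m^i=\sum_{(a,b)\in\Gamma_m^i}|c_b-c_a|\,|\delta(\varphi_a\varphi_b)|,\qquad
t_m^i=\Bigl(\sum_{(a,b)\in\Gamma^i_m}w^i_{ab}|c_b-c_a|^{p_i}\Bigr)^{1/p_i}.
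\]
At each point, at most $2N^2$ terms of $G^i_m$ are nonzero. By \eqref{decay}, Minkowski's inequality on each $P_j$ and Young's convolution inequality on $\Zset$,
\begin{equation}\label{young}
\iint\frac{(\sum_mG^i_m)^{p_i}}{|x-y|^{\gamma_i}}
\lesssim\sum_j\Bigl(\sum_m2^{-\eps|j-m|/p_i}t^i_m\Bigr)^{p_i}\lesssim\sum_m(t^i_m)^{p_i}.
\end{equation}
We can thus fix $y_0\in\Omega$ and a sequence $m_k\to-\infty$ such that $U_m(y_0)\to u(y_0)$ as $m\to+\infty$ and such that, for almost every $x$, $\sum_{i,m}G^i_m(x,y_0)<+\infty$ and $\delta U_{m_k}(x,y_0)\to0$. We define
\[
u_i(x)=\frac{u(y_0)}\ell+\sum_m\sum_{(a,b)\in\Gamma^i_m}(c_b-c_a)\,\delta(\varphi_a\varphi_b)(x,y_0).
\]
Since $U_{m+1}-U_m=\sum_{(a,b)\in\Gamma_m}(c_b-c_a)\varphi_a\varphi_b$, we have $u_1+\dots+u_\ell=u$ almost everywhere. Since $|\delta u_i|\le\sum_mG^i_m$, the conclusion follows from \eqref{young}.
\end{proof}

Given a sequence of cut-offs $\chi_a$ for balls that cover $\Omega$, we use the partition of unity
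\begin{equation}\label{pou}
\varphi_a=\chi_a\prod_{a'<a}(1-\chi_{a'}),\qquad\text{which satisfies}\qquad|\delta\varphi_a|\le\sum_{a'\,;\,\chi_a\chi_{a'}\not\equiv0}|\delta\chi_{a'}|.
\end{equation}
The next lemma provides cut-offs that only vary where $\Omega$ is not concentrated.

\begin{lemma}\label{lem_cut}
Every ball $B(a,\rho)$ has a cut-off $\chi$ such that, whenever $\gamma<p+1$, $x\in\Omega$ and $0<t\le\rho$,
\[
\int_{\Omega\cap B(x,t)}\frac{|\delta\chi(x,y)|^p}{|x-y|^\gamma}\dif y\le C(p,\gamma)\Bigl(\frac t\rho\Bigr)^{p+1-\gamma}\frac{V(a,4\rho)}{\rho^\gamma}.
\]
\end{lemma}

\begin{proof}
Let $\nu$ be the image of the Lebesgue measure on $\Omega\cap B(a,4\rho)$ under $y\mapsto|y-a|$. By the weak-type maximal inequality on $\Rset$, there is an absolute constant $C_0$ such that the set
\[
G=\bigl\{\tau\in[\rho,2\rho]\ ;\ \nu([\tau-t,\tau+t])\le C_0V(a,4\rho)\,t/\rho\text{ for all }t>0\bigr\}
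\]
satisfies $|G|\ge\rho/2$. The function $\chi(x)=|G\cap[|x-a|,+\infty)|/|G|$ is a $(2/\rho)$-Lipschitz cut-off.

If $t\le\rho$ and $\chi$ is not constant on $B(x,t)$, then some $\tau\in G$ satisfies $\bigl||x-a|-\tau\bigr|\le t$. In that case $B(x,t)\subset B(a,4\rho)$ and
\[
V(x,t)\le\nu([\tau-2t,\tau+2t])\le2C_0V(a,4\rho)\,t/\rho .
\]
Hence the integral over $t/2\le|x-y|<t$ is always at most $C(t/\rho)^{p+1}t^{-\gamma}V(a,4\rho)$. We sum this bound over $t,t/2,t/4,\dots$
\end{proof}

\section{Decomposition of functions on arbitrary open sets}\label{sec_all}

We prove here the implication (iii)$\Rightarrow$(ii) of Theorem~\ref{thm_all}, which is trivial when all the pairs coincide. The condition $(1-s_i)p_i>n-1$ is the same as $\gamma_i<p_i+1$.

\begin{proposition}\label{prop_all}
If $\gamma_1=\dots=\gamma_\ell=\gamma<1+\min_ip_i$, then $\cS(u)\lesssim\cM(u)$ on every open set $\Omega\subset\Rset^n$.
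\end{proposition}

Our scales are defined through the potential
\begin{equation}\label{potential}
W(x,r)=\int_\Omega\frac{\dif y}{(r+|x-y|)^\gamma}.
\end{equation}
Since $\gamma>n$ and $\Omega$ is open, for $x\in\Omega$ the function $W(x,\cdot)$ is a decreasing bijection of $(0,+\infty)$. For $m\in\Zset$, we define $r_m(x)$ by $W(x,r_m(x))=2^m$, and we set
\[
K_m(x,y)=\frac1{(r_m(x)+|x-y|)^\gamma}-\frac1{(r_{m-1}(x)+|x-y|)^\gamma}>0,
\]
so that
\begin{equation}\label{kernel}
\int_\Omega K_m(x,y)\dif y=2^{m-1}\qquad\text{and}\qquad\sum_{m\in\Zset}K_m(x,y)=\frac1{|x-y|^\gamma}.
\end{equation}

\begin{lemma}\label{lem_radius}
The functions $r_m$ are $1$-Lipschitz and $r_{m+1}\le2^{-1/\gamma}r_m$. If $a,x\in\Omega$ and $|x-a|\le r_m(a)/2$, then $K_m(a,\cdot)\lesssim K_m(x,\cdot)$.
\end{lemma}

\begin{proof}
The first two statements follow from the inequalities $W(x',r+|x-x'|)\le W(x,r)$ and $W(x,2^{-1/\gamma}r)\le2W(x,r)$. Since $r_{m-1}-r_m\simeq r_{m-1}$, and since $1-t^\gamma\simeq1-t$ on $[0,1]$, we have
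\[
K_m(x,y)\simeq\frac{r_{m-1}(x)}{(r_m(x)+|x-y|)^\gamma\,(r_{m-1}(x)+|x-y|)}.
\]
Each of the three factors changes by a bounded ratio when $x$ is replaced by $a$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_all}]
Let $\Phi(t)=\min_it^{p_i}$, $p=\min_ip_i$ and $\eps=p+1-\gamma$. We assume that $\cM(u)<+\infty$, and we check the assumptions of Proposition~\ref{prop_synth}.

\emph{The partitions of unity.} Fix $m$, write $\rho_a=r_m(a)/10$, and let $A_m\subset\Omega$ be maximal among the sets for which the balls $B(a,\rho_a/4)$ are disjoint. For each $x\in\Omega$ there is $a\in A_m$ with
\[
4|x-a|<\rho_a+\rho_x\le2\rho_a+|x-a|/10,
\]
so the balls $B(a,\rho_a)$ cover $\Omega$. If $x\in\Omega\cap B(a,5\rho_a)$, then $\rho_a\simeq r_m(x)$; by comparing volumes, the balls $B(a,5\rho_a)$ have bounded overlap in $\Omega$. Let $\chi_a$ be the cut-off for $B(a,\rho_a)$ given by Lemma~\ref{lem_cut}, let $\varphi_a$ be given by \eqref{pou}, and let $D_m=\sum_{a\in A_m}|\delta\chi_a|$.

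Suppose that $|x-y|\le r_m(x)/20$ and that $\chi_a$ is nonzero at $x$ or at $y$. Then $r_m(x)\le12\rho_a+r_m(x)/20$, and therefore
\begin{equation}\label{near}
r_m(x)<13\rho_a\qquad\text{and}\qquad x\in B(a,3\rho_a).
\end{equation}
For a given $x$, this leaves a bounded number of indices $a$. Moreover $V(a,4\rho_a)\le(14\rho_a)^\gamma2^m$ by the definition of $r_m(a)$. Lemma~\ref{lem_cut} thus gives, for every $x\in\Omega$ and $0<t\le1/20$,
\begin{equation}\label{Dm}
\int_{|x-y|\le tr_m(x)}\frac{D_m(x,y)^{p_i}}{|x-y|^\gamma}\dif y\lesssim t^\eps2^m .
\end{equation}

\emph{The decay estimate.} Let $P_j=\{(x,y)\ ;\ r_{j+1}(x)<40|x-y|\le r_j(x)\}$. By the Lipschitz property, if $(x,y)\in P_j$, then $r_{j+1}(z)/41\le|x-y|\le r_j(z)/20$ both for $z=x$ and for $z=y$. Hence, for $(a,b)\in\Gamma_m$ and $S_{ab}=\{\varphi_a\varphi_b\ne0\}\subset\Omega$,
\[
\iint_{P_j}\frac{|\delta(\varphi_a\varphi_b)|^{p_i}}{|x-y|^\gamma}
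\le2\int_{S_{ab}}\int_{\frac{r_{j+1}(x)}{41}\le|x-y|\le\frac{r_j(x)}{20}}\frac{\min(1,D_m+D_{m+1})^{p_i}}{|x-y|^\gamma}\dif y\dif x .
\]
The inner integral is at most $42^\gamma W(x,r_{j+1}(x))\lesssim2^j$. When $j>m$, it is also $\lesssim2^{-\eps(j-m)/\gamma}2^m$, by Lemma~\ref{lem_radius} and \eqref{Dm}. So \eqref{decay} holds, with a smaller $\eps$, for $w^i_{ab}=2^m|S_{ab}|$.

\emph{The coefficients.} For $x\in\Omega$ and $a\in A_m$, we set
\[
g_m(x)=2^{1-m}\int_\Omega K_m(x,y)|\delta u(x,y)|\dif y,\qquad c_a=2^{1-m}\int_\Omega K_m(a,y)u(y)\dif y .
\]
By \eqref{jensen} and \eqref{kernel},
\begin{equation}\label{gm}
\sum_{m\in\Zset}2^m\int_\Omega\Phi(g_m)\lesssim\cM(u).
\end{equation}
In particular $g_m$ is finite almost everywhere. By Lemma~\ref{lem_radius}, $c_a$ is then well defined and
\begin{equation}\label{ca}
|u(x)-c_a|\lesssim g_m(x)\qquad\text{for }x\in\Omega\cap B(a,5\rho_a).
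\end{equation}
Thus $|c_a-c_b|\lesssim g_m+g_{m+1}$ on $S_{ab}$. By the bounded overlap of these sets and by \eqref{gm},
\[
\sum_m\sum_{(a,b)\in\Gamma_m}2^m|S_{ab}|\,\Phi(|c_a-c_b|)\lesssim\cM(u).
\]

\emph{The limits.} By \eqref{gm}, for almost every $x$ we have $2^m\Phi(g_m(x))\to0$ as $|m|\to\infty$. For such an $x$, \eqref{ca} gives $|U_m(x)-u(x)|\lesssim g_m(x)\to0$ as $m\to+\infty$. Next, we write $\delta U_m(x,y)=\sum_a(c_a-u(x))\,\delta\varphi_a(x,y)$. By \eqref{near} and \eqref{ca}, we have $|\delta U_m(x,y)|\lesssim g_m(x)D_m(x,y)$ when $|x-y|\le r_m(x)/20$, and so by \eqref{Dm}
\[
\int_{|x-y|\le r_m(x)/20}\frac{|\delta U_m(x,y)|^p}{|x-y|^\gamma}\dif y\lesssim2^mg_m(x)^p\le2^m\bigl(1+\Phi(g_m(x))\bigr).
\]
As $m\to-\infty$, the right-hand side tends to $0$ and $r_m(x)\to+\infty$. Hence $\delta U_m\to0$ in measure on bounded sets, and Proposition~\ref{prop_synth} applies.
\end{proof}

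\section{Decomposition of functions on bounded open sets}\label{sec_bounded}

The sufficiency in Theorem~\ref{thm_bounded} rests on the following H\"older truncation. Given $s\in(0,1)$, we write $F_u(x,y)=|\delta u(x,y)|/|x-y|^s$.

\begin{proposition}\label{prop_trunc}
Let $\Omega\subset\Rset^n$ be bounded and open, let $s\in(0,1)$ and let $q\in[1,+\infty)$. If
\[
\iint\frac{\min(F_u,F_u^q)}{|x-y|^n}<+\infty,
\]
then $u=v+w$, where $v\in\dot W^{s,1}(\Omega)$, $w\in\dot W^{s,q}(\Omega)$ and $F_w$ is bounded.
\end{proposition}

After a dilation, we assume in this section that $\diam\Omega\le1$. Let $\eta(x)=(1+|x|^2)^{-n-q}$ and $\eta_k(x)=2^{kn}\eta(2^kx)$ for $k\ge0$, so that
\begin{equation}\label{eta}
|\nabla\eta_k|\lesssim2^k\eta_k\qquad\text{and}\qquad\eta_{k+1}\simeq\eta_k .
\end{equation}
The density $\theta_k=\eta_k*\mathbf 1_\Omega$ inherits these two properties, and $2^{kn}V(x,2^{-k})\lesssim\theta_k(x)\lesssim1$. We first show that it rarely jumps from one scale to the next.

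\begin{lemma}\label{lem_bad}
Let $\kappa>1$ and $Z_k=\{x\in\Omega\ ;\ \theta_{k+1}(x)/\theta_k(x)\notin[1/\kappa,\kappa]\}$. Then $\sum_{k\ge0}\int_{Z_k}\theta_k<+\infty$.
\end{lemma}

\begin{proof}
The functions $\log\theta_k$ and $\log\theta_{k+1}$ are $C2^k$-Lipschitz. If $x\in Z_k$, then on a ball $B(x,c2^{-k})$ we have $|\theta_{k+1}-\theta_k|\gtrsim\theta_k\simeq\theta_k(x)$, with constants depending on $\kappa$. Hence
\[
\theta_k(x)\lesssim\int_{\Rset^n}\eta_k(x-z)\frac{|\theta_{k+1}(z)-\theta_k(z)|^2}{\theta_k(z)}\dif z .
\]
Integrating over $Z_k\subset\Omega$, we get $\int_{Z_k}\theta_k\lesssim\|\theta_{k+1}-\theta_k\|^2_{L^2(\Rset^n)}$. The Fourier transform $\hat\eta$ is Lipschitz and $|\hat\eta(\xi)|\lesssim1/|\xi|$, so $\sum_k|\hat\eta(2^{-k-1}\xi)-\hat\eta(2^{-k}\xi)|^2\lesssim1$. Plancherel's theorem gives $\sum_k\|\theta_{k+1}-\theta_k\|_{L^2(\Rset^n)}^2\lesssim|\Omega|$.
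\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_trunc}]
Let $\Phi(t)=\min(t,t^q)$. Since $u\in L^1(\Omega)$, we can define
\begin{align*}
U_k(x)&=\frac1{\theta_k(x)}\int_\Omega\eta_k(x-y)u(y)\dif y&&\text{for }x\in\Rset^n,\\
g_k(x)&=\frac{2^{ks}}{\theta_k(x)^2}\iint\eta_k(x-y)\eta_k(x-z)|\delta u(y,z)|\dif y\dif z&&\text{for }x\in\Rset^n,\\
e_k(x)&=\frac{2^{ks}}{\theta_k(x)}\int_\Omega\eta_k(x-y)|\delta u(x,y)|\dif y&&\text{for }x\in\Omega .
\end{align*}
By \eqref{eta}, we have $g_{k+1}\simeq g_k$, $e_{k+1}\simeq e_k$ and $|\nabla g_k|\lesssim2^kg_k$. Writing $U_{k+1}-U_k$ and $\nabla U_k$ as double integrals of $\delta u$, we also get
\begin{equation}\label{Uk}
|U_{k+1}-U_k|+2^{-k}|\nabla U_k|\lesssim2^{-ks}g_k .
\end{equation}
For $x\in\Omega$, we have $|u(x)-U_k(x)|\le2^{-ks}e_k(x)$ and $g_k(x)\le2e_k(x)$, so that $g_k\lesssim e_k(x)$ on $B(x,2^{-k})$. Let $H_k=\Phi(e_k)$. By \eqref{jensen}, the inequality $\Phi(tt')\le\max(t,t^q)\Phi(t')$ and the decay of $\eta$,
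\begin{equation}\label{Hk}
\sum_{k\ge0}\int_\Omega\theta_kH_k\lesssim\iint\sum_{k\ge0}\eta_k(x-y)\,\Phi(2^{ks}|\delta u|)\lesssim\iint\frac{\Phi(F_u)}{|x-y|^n}<+\infty .
\end{equation}

We take a smooth function $\zeta:[0,+\infty)\to[0,1]$ with $\zeta=1$ on $[0,1]$ and $\zeta=0$ on $[2,+\infty)$, and we set
\[
w_k=\sum_{j=0}^{k-1}\zeta(g_j)(U_{j+1}-U_j),\qquad v_k=U_k-w_k .
\]
By \eqref{Uk} and the bound on $\nabla g_k$, we have on $\Rset^n$
\begin{equation}\label{incr}
\begin{aligned}
|w_{k+1}-w_k|+2^{-k}|\nabla(w_{k+1}-w_k)|&\lesssim2^{-ks}\min(g_k,1),\\
|v_{k+1}-v_k|+2^{-k}|\nabla(v_{k+1}-v_k)|&\lesssim2^{-ks}g_k\mathbf 1_{\{g_k\ge1\}} .
\end{aligned}
\end{equation}
Thus $w_k$ converges to a function $w$, with $|w-w_k|+2^{-k}|\nabla w_k|\lesssim2^{-ks}$. In particular $F_w$ is bounded. We set $v=u-w$.

We estimate $v$ and $w$ together: let $(h,h_k,p)$ be either $(v,v_k,1)$ or $(w,w_k,q)$. For $x\in\Omega$, let
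\[
a_k(x)=\bigl(2^{ks}|h(x)-h_k(x)|\bigr)^p,\qquad b_k(x)=\Bigl(2^{-k(1-s)}\sup_{B(x,2^{-k})}|\nabla h_k|\Bigr)^p .
\]
If $2^{-k-1}<|x-y|\le2^{-k}$, then $F_h(x,y)^p\lesssim a_k(x)+a_k(y)+b_k(x)$. Therefore
\begin{equation}\label{hnorm}
|h|^p_{W^{s,p}(\Omega)}\lesssim\sum_{k\ge0}\int_\Omega\theta_k(a_k+b_k).
\end{equation}
The bounds on $u-U_k$, $\nabla U_k$, $w-w_k$ and $\nabla w_k$ give, in both cases,
\begin{equation}\label{apriori}
a_k+b_k\lesssim1+H_k .
\end{equation}
Let $\alpha=2^{-\min(s,1-s)}$. Both $\min(t,1)^q$ and $t\mathbf 1_{\{t\ge1\}}$ are at most $\Phi(t)$, and by convexity $(\alpha t+t')^p\le\alpha t^p+(1-\alpha)^{1-p}(t')^p$. So \eqref{incr} gives
\begin{equation}\label{rec}
a_k\le\alpha a_{k+1}+CH_k,\qquad b_{k+1}\le\alpha b_k+CH_k .
\end{equation}

We fix $\kappa\in(1,1/\alpha)$ and set $R_k=\theta_k(H_k+\mathbf 1_{Z_k})$. Using \eqref{rec} on $\Omega\setminus Z_k$ and \eqref{apriori} on $Z_k$, we obtain everywhere in $\Omega$
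\[
\theta_ka_k\le\alpha\kappa\,\theta_{k+1}a_{k+1}+CR_k,\qquad\theta_{k+1}b_{k+1}\le\alpha\kappa\,\theta_kb_k+CR_k .
\]
We sum over $0\le k<K$, we bound the end terms $\theta_Ka_K$ and $\theta_0b_0$ by \eqref{apriori}, and we let $K\to\infty$. Since $\alpha\kappa<1$, this gives $\sum_k\theta_k(a_k+b_k)\lesssim1+\sum_kR_k$. The right-hand side is integrable on $\Omega$ by \eqref{Hk} and Lemma~\ref{lem_bad}, and we conclude by \eqref{hnorm}.
\end{proof}

\begin{proof}[Proof of the sufficiency in Theorem~\ref{thm_bounded}]
In case (a), we set $j=1$. In both cases we have then $s_j=\min_is_i$ and $\gamma_j=\gamma_1=\min_i\gamma_i$. Let $s=s_j$, let $k$ be an index with $s_k=s$ for which $q=p_k$ is largest, and let $T_i=|\delta u|^{p_i}/|x-y|^{\gamma_i}$. Since $|x-y|\le1$,
\[
T_i\ge\begin{cases}
\min(T_1,T_j)&\text{if }p_i\le p_j,\\
\min(T_j,T_k)&\text{if }p_i>p_j\text{ and }s_i=s,\\
T_j-|x-y|^{(s_i-s)p_j-n}&\text{if }p_i>p_j\text{ and }s_i>s,
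\end{cases}
\]
where the last line comes from $t^{p_j}\le1+t^{p_i}$ with $t=|\delta u|/|x-y|^{s_i}$. Hence if $\cM(u)<+\infty$, the function $T=\min(T_1,T_j,T_k)$ is integrable. Since $T\ge\min(F_u,F_u^q)/|x-y|^n$, Proposition~\ref{prop_trunc} gives $u=v+w$ with $w\in\dot W^{s_k,p_k}(\Omega)$.

Where $F_u\le1$, the function $F_v$ is bounded, so $F_v^{p_j}\lesssim F_v$. Where $F_u>1$, we have $|\delta v|\lesssim|\delta u|$ and $T=\min(T_1,T_j)$. Therefore
\[
\iint\frac{\min(|\delta v|^{p_1},|\delta v|^{p_j})}{|x-y|^{\gamma_1}}\lesssim|v|_{W^{s,1}(\Omega)}+\iint T<+\infty .
\]
In case (a), this says that $v\in\dot W^{s_1,p_1}(\Omega)$. In case (b), Proposition~\ref{prop_all} gives $v\in\dot W^{s_1,p_1}(\Omega)+\dot W^{s_j,p_j}(\Omega)$.
\end{proof}

\section{Obstructions to the decomposition}\label{sec_counter}

Since \eqref{E} implies \eqref{I}, the next proposition completes the proofs of Theorems~\ref{thm_all} and~\ref{thm_bounded}. The exponents are numbered as in Theorem~\ref{thm_bounded}, and we now display the domain in the notation.

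\begin{proposition}\label{prop_counter}
If condition \textup{(iii)} of Theorem~\ref{thm_all} fails, there exist an open set $\Omega$ and a function $u$ with $\cM(u;\Omega)<+\infty$ and $\cS(u;\Omega)=+\infty$. If conditions \textup{(a)} and \textup{(b)} of Theorem~\ref{thm_bounded} both fail, there is such an example with $\Omega$ bounded. In both statements, $\Omega$ can be taken connected when $n\ge2$.
\end{proposition}

For a finitely supported measure $\mu$ on $\Rset^n$, we define $\cE_i(f;\mu)$, $\cM(f;\mu)$ and $\cS(f;\mu)$ by integrating with respect to $\mu\otimes\mu$ outside the diagonal. We write $\cM_I$ and $\cS_I$ when only the indices in $I\subset\{1,\dots,\ell\}$ are used. We say that $I$ is \emph{obstructed} in either of the following cases:
\begin{enumerate}
\item[(O1)] the numbers $\gamma_i$, $i\in I$, are not all equal;
\item[(O2)] they have a common value $\gamma\ge1+\min_{i\in I}p_i$, and the $p_i$, $i\in I$, are not all equal.
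\end{enumerate}
Condition (iii) fails exactly when $\{1,\dots,\ell\}$ is obstructed.

\begin{lemma}\label{lem_finite}
If $I$ is obstructed and $K>0$, there exist a finitely supported measure $\mu$ and a function $f$ such that $\cS_I(f;\mu)\ge K\cM_I(f;\mu)>0$.

In case \textup{(O2)}, let $p_j<p_k$ be the two smallest values of $p_i$, $i\in I$. One can then take $f=(g+h)_+$ with $\cS_I(f;\mu)\ge K(\cE_j(g;\mu)+\cE_k(h;\mu))$.
\end{lemma}

\begin{proof}
\emph{Case \textup{(O1)}.} Let $\gamma_-<\gamma_+$ be the extreme values of $\gamma_i$ on $I$ and let $D\ge1$. We put the mass $m=D^{-\gamma_-}$ at each of the points $x=0$ and $y=-e_1/D$, and the mass $D^{\gamma_+}$ at $z=De_1$. Let $f(x)=1$ and $f(y)=f(z)=0$. Then $\cM_I(f;\mu)=4m$. If $f=\sum_{i\in I}f_i$, then $|\delta f_i(x,y)|\ge1/\ell$ for some $i$, and one of $|\delta f_i(x,z)|$ and $|\delta f_i(y,z)|$ is at least $1/(2\ell)$. Hence
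\[
\cE_i(f_i;\mu)\gtrsim m\,(D^{\gamma_i-\gamma_-}+D^{\gamma_+-\gamma_i})\ge mD^{(\gamma_+-\gamma_-)/2},
\]
and we take $D$ large.

\emph{Case \textup{(O2)}.} Write $p=p_j$ and $q=p_k$. Since $\gamma\ge p+1$, we have $n\ge2$. We fix $\lambda\ge1$, and for a large integer $N$ we define $\kappa_N$ and $d$ by
\[
\kappa_N=N^{1-p}\sum_{b=2}^Nb^{p-\gamma},\qquad Nd^{1-\gamma}=\lambda^{p-q}\kappa_N .
\]
Considering separately $\gamma=p+1$ and $\gamma>p+1$, we see that as $N\to\infty$,
\begin{equation}\label{asym}
d\to\infty,\qquad d/N\to0,\qquad N^{1-q}\sum_{b=1}^{2N}b^{q-\gamma}=o(\kappa_N).
\end{equation}
We put unit masses at the points $x_a=ae_1$ and $y_a=ae_1+de_2$, for the integers $0\le a<2N$, and we set
\[
h(x_a)=h(y_a)=\lambda a/N,\qquad g(x_a)=0,\qquad g(y_a)=-2\lambda .
\]
Then $f=(g+h)_+$ satisfies $f(x_a)=\lambda a/N$ and $f(y_a)=0$. We have $\cE_j(g;\mu)\lesssim\lambda^pNd^{1-\gamma}$, and $\cE_k(h;\mu)=o(\kappa_N)$ by \eqref{asym}. So for $N$ large,
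\begin{equation}\label{upper}
\cM_I(f;\mu)\le\cM_I(g+h;\mu)\lesssim\cE_j(g;\mu)+\cE_k(h;\mu)\lesssim\lambda^{2p-q}\kappa_N .
\end{equation}
Since $\lambda$ is arbitrary and $q>p$, it suffices to prove that $\cS_I(f;\mu)\gtrsim\lambda^p\kappa_N$.

Let $f=\sum_{i\in I}f_i$. The number of pairs $0\le a,a'<N$ with $|a-a'|\le d$ is comparable to $Nd$. For some $i$, the average over these pairs of
\[
f_i(x_{a+N})-f_i(x_a)-f_i(y_{a'+N})+f_i(y_{a'})
\]
is at least $\lambda/\ell$. If $p_i\ge q$, we group these terms into differences between the two lines, and Jensen's inequality gives $\cE_i(f_i;\mu)\gtrsim Nd^{1-\gamma}\lambda^q=\lambda^p\kappa_N$.

If $p_i=p$, we group them along the lines. On one of the lines, say the first one, the function
\[
\omega(b)=\Bigl(\sum_{0\le a<2N-b}|f_i(x_{a+b})-f_i(x_a)|^p\Bigr)^{1/p}
\]
satisfies $\omega(N)^p\gtrsim N\lambda^p$. This function is subadditive. For an integer $2\le t\le N$, the number $N$ is a sum of at most $N/t$ integers $c\in[t,2t)$, and each of them satisfies $\omega(c)\le\frac2{c-1}\sum_{b=1}^{c-1}\omega(b)$. By H\"older's inequality,
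\[
N^{1-p}\lambda^p\lesssim\Bigl(\frac{\omega(N)}N\Bigr)^p\lesssim\frac1{t^{p+1}}\sum_{b=1}^{2t-1}\omega(b)^p .
\]
Multiplying by $t^{p-\gamma}$ and summing over $t$, we get $\lambda^p\kappa_N\lesssim\sum_b\omega(b)^pb^{-\gamma}\le\cE_i(f_i;\mu)$.
\end{proof}

We pass from measures to open sets by \emph{thickening}. Given $\mu=\sum_xm_x\delta_x$ and $\eps>0$, let $\omega$ be the union of the balls of centre $x$ and volume $\eps m_x$. We require their radii to be at most a quarter of the least distance between the points. We extend $f$ to a Lipschitz function that is constant on each ball and supported near the balls. Then
\begin{equation}\label{thick}
\cM(f;\omega)\lesssim\eps^2\cM(f;\mu),\qquad\cS(f;\omega)\gtrsim\eps^2\cS(f;\mu).
\end{equation}
Indeed, distances change by a factor at most $2$, and averaging a decomposition over each ball gives a decomposition on the support of $\mu$. We will also use that $\cS$ is nondecreasing with respect to the domain and superadditive on disjoint domains.

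For bounded examples, the pieces have to fit in small balls. Let $Q_k=B(4^{-k}e_1,4^{-k-1})$ for $k\ge0$.

\begin{lemma}\label{lem_piece}
Assume that \textup{(a)} and \textup{(b)} fail. For every $k\ge1$ and $\eta>0$, there exist an open set $\omega\subset Q_k$ and a Lipschitz function $f$ with compact support in $Q_k$ such that
\[
\cM(f;\omega)+\int_\omega|f|^{p_1}\le\eta\qquad\text{and}\qquad\cS(f;\omega\cup Q_0)\ge1/\eta .
\]
\end{lemma}

\begin{proof}
\emph{Case 1: some index $j$ satisfies $p_j>p_1$ and $p_j/p_1+\gamma_j/\gamma_1\le2$.} In particular $\gamma_j<\gamma_1$. Given $A,\eps>0$ and $\lambda\ge1$, we set $m=\eps\lambda^{-p_1}$ and we define $\rho$ by $m^2\lambda^{p_1}\rho^{-\gamma_1}=A$. As $\lambda\to\infty$, we have $\rho\to0$ and, since $\gamma_1>n$, $m/\rho^n\to0$. Let $\omega\subset Q_k$ consist of two balls of volume $m$ whose centres are at distance $\rho$, and let $f$ equal $\lambda$ on one ball and $0$ on the other. Then $\int_\omega|f|^{p_1}=\eps$ and
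\[
\cM(f;\omega)\lesssim m^2\lambda^{p_j}\rho^{-\gamma_j}\le A^{\gamma_j/\gamma_1}\eps^{2-2\gamma_j/\gamma_1}.
\]
In any decomposition of $f$ on $\omega\cup Q_0$, the averages of some $f_i$ on the two balls differ by at least $\lambda/\ell$. If $p_i=p_1$, then $\gamma_i\ge\gamma_1$ and $\cE_i(f_i)\gtrsim A$. If $p_i>p_1$, we compare both averages with the average on $Q_0$ and get $\cE_i(f_i)\gtrsim m\lambda^{p_i}=\eps\lambda^{p_i-p_1}$. We conclude by choosing $A$ large, then $\eps$ small, and then $\lambda$ large.

\emph{Case 2: there is no such index.} We first find $\alpha\in\Rset$ and $\tau>0$ such that
\begin{equation}\label{line}
s_ip_i\ge\alpha p_i+\tau\text{ for all }i,\qquad\tau+\alpha p_1>0,\qquad n+\tau+2\alpha p_1>0,
\end{equation}
and such that $I=\{i\ ;\ s_ip_i=\alpha p_i+\tau\}$ is obstructed. Since (a) fails, some index has $s_i<s_1$, and then $p_i>p_1$. Hence
\[
\alpha=\min_{p_i>p_1}\frac{s_ip_i-s_1p_1}{p_i-p_1}<s_1,\qquad\tau=(s_1-\alpha)p_1>0 .
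\]
These numbers satisfy \eqref{line}: its last inequality reads $\alpha>-\gamma_1/p_1$, which is the assumption of Case 2. The set $I$ is obstructed unless $\alpha=0$ and $(1-s_1)p_1>n-1$. In that situation, let $j\in I$ have the largest $p_j$. Since (b) fails, some index has $s_i<s_j$, and then $p_i>p_j$. We replace $\alpha$ and $\tau$ by
\[
\alpha=\min_{p_i>p_j}\frac{s_ip_i-s_jp_j}{p_i-p_j}\in(0,s_j),\qquad\tau=(s_j-\alpha)p_j .
\]
Then \eqref{line} holds and the new set $I$ satisfies (O1).

Let $\mu$ and $f$ be given by Lemma~\ref{lem_finite} for $I$ and a large $K$, and let $M=\cM_I(f;\mu)$ and $S=\cS_I(f;\mu)$. Let $\mu_L$ be the image of $\mu$ under $x\mapsto Lx$, and write $g_L=L^\alpha g(\cdot/L)$ for any function $g$. Then
\[
L^{n+\tau}\cE_i(g_L;\mu_L)=L^{\alpha p_i+\tau-s_ip_i}\cE_i(g;\mu).
\]
The factor on the right equals $1$ if $i\in I$, and otherwise it tends to $+\infty$ as $L\to0$. In almost optimal decompositions of $f$ for these weighted energies, the components with $i\in I$ have therefore bounded oscillation, while the oscillation of the others tends to $0$. Adding the latter to one component with $i\in I$, we obtain for small $L$
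\[
\cM(f_L;\mu_L)\le L^{-n-\tau}M,\qquad\cS(f_L;\mu_L)\ge\tfrac12L^{-n-\tau}S .
\]

We thicken $\mu_L$ with the parameter $\eps L^n$, which is allowed when $\eps\le\eps_0$, with $\eps_0$ depending only on $\mu$. Let $\omega$ be the union of $J$ copies of the resulting set, translated by distinct vectors of $DL\Zset^n$ of length $\lesssim DLJ^{1/n}$, and let $\tilde f$ be the corresponding function. Using any $i\in I$, we see that the pairs of points in different copies contribute at most $C(\mu,f)D^{-\gamma_i}J\eps^2L^{n-\tau}$ to $\cM(\tilde f;\omega)$. We fix $D$ large, depending only on $\mu$ and $f$. By \eqref{thick},
\[
\cM(\tilde f;\omega)\lesssim J\eps^2L^{n-\tau}M,\qquad\cS(\tilde f;\omega)\gtrsim J\eps^2L^{n-\tau}S .
\]
We set $T=(MS)^{-1/2}$ and $J=\lceil T\eps_0^{-2}L^{\tau-n}\rceil$, and we choose $\eps\le\eps_0$ so that $J\eps^2L^{n-\tau}=T$. Then $\cM(\tilde f;\omega)\lesssim K^{-1/2}$ and $\cS(\tilde f;\omega)\gtrsim K^{1/2}$. Moreover, with constants independent of $L$,
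\[
JL^n\le C(L^\tau+L^n),\qquad
\int_\omega|\tilde f|^{p_1}\le CJ\eps L^{n+\alpha p_1}\le C'\bigl(L^{\tau+\alpha p_1}+L^{(n+\tau)/2+\alpha p_1}\bigr).
\]
Both bounds tend to $0$ with $L$, by \eqref{line}. In particular the diameter of the support of $\tilde f$ tends to $0$, and we can translate it into $Q_k$.
\end{proof}

\begin{lemma}\label{lem_connect}
Let $n\ge2$, let $u$ be locally Lipschitz on a connected open set $G\subset\Rset^n$, and let $\Omega\subset G$ be open with $\cM(u;\Omega)<+\infty$. There is a connected open set $\Omega'$ with $\Omega\subset\Omega'\subset G$ and $\cM(u;\Omega')<+\infty$.
\end{lemma}

\begin{proof}
If $T\Subset T'\Subset G$ are open, then $\cM(u;\Omega\cup T)<+\infty$. Indeed, $u$ is Lipschitz on $T'$, and for $x\in T$ and $y\in\Omega\setminus T'$ the integrand is at most $C\min_i(1+|u(y)|)^{p_i}(1+|y|)^{-\gamma_i}$, which is integrable on $\Omega$ by Fubini's theorem applied to $\cM(u;\Omega)$. A polygonal path in $G$ has measure zero. By dominated convergence, adding a sufficiently thin neighbourhood of such a path increases $\cM$ as little as we wish. We join the countably many components of $\Omega$ to one of them successively, increasing $\cM$ by at most $2^{-k}$ at the $k$th step.
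\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_counter}]
Assume that (iii) fails. For each $k\ge1$, we take $\mu$ and $f$ from Lemma~\ref{lem_finite} with $K=4^k$, and we take $J$ copies of a thickening, with $J$ large and $J\eps^2\cM(f;\mu)=2^{-k}$. Listing all these copies, we obtain by \eqref{thick} a sequence $(\omega_j,f_j)$ with $\sum_j\cM(f_j;\omega_j)<+\infty$ and $\sum_j\cS(f_j;\omega_j)=+\infty$. We translate them successively, so that the supports are disjoint and go to infinity, and so that the pairs with one point in $\omega_j$ and the other in an earlier set contribute at most $2^{-j}$ to $\cM$. We then take $\Omega=\bigcup_j\omega_j$ and $u=\sum_jf_j$.

Assume now that (a) and (b) fail. We take $\omega_k\subset Q_k$ and $f_k$ from Lemma~\ref{lem_piece} with $\eta_k=2^{-k}4^{-k\gamma_1}$, and we set $\Omega=Q_0\cup\bigcup_{k\ge1}\omega_k$ and $u=\sum_kf_k$. The ball $Q_k$ is at distance $\gtrsim4^{-k}$ from the others. Using the index $1$ for pairs of points in different balls, we get
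\[
\cM(u;\Omega)\lesssim\sum_{k\ge1}\Bigl(\cM(f_k;\omega_k)+4^{k\gamma_1}\int_{\omega_k}|f_k|^{p_1}\Bigr)<+\infty,
\]
whereas $\cS(u;\Omega)\ge1/\eta_k$ for every $k$.

When $n\ge2$, we apply Lemma~\ref{lem_connect} with $G=\Rset^n$ in the first case and $G=B(0,2)\setminus\{0\}$ in the second.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_lattice}]
The set $I=\{1,\dots,\ell\}$ satisfies (O2), so $n\ge2$ and Lemma~\ref{lem_finite} provides $f=(g+h)_+$. We follow Case 2 of Lemma~\ref{lem_piece} with $\alpha=0$ and $\tau=s_1p_1$, taking now $M=\cE_j(g;\mu)+\cE_k(h;\mu)$. The upper bounds in that proof apply separately to $g$ with the index $j$ and to $h$ with the index $k$. Moreover, $\tilde g$ and $\tilde h$ remain bounded while $|\omega|\to0$ as $L\to0$. In each prescribed ball we obtain thus $\omega$, $\tilde g$ and $\tilde h$ with
\[
\cE_j(\tilde g;\omega)+\cE_k(\tilde h;\omega)+\int_\omega\bigl(|\tilde g|^{p_j}+|\tilde h|^{p_k}\bigr)\le\eta,\qquad\cS((\tilde g+\tilde h)_+;\omega)\ge1/\eta .
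\]
We assemble these pieces as in the previous proof, and we choose the neighbourhoods in Lemma~\ref{lem_connect} thin enough for both energies. This gives a bounded connected open set $\Omega$ and $u\in\dot W^{s_j,p_j}(\Omega)+\dot W^{s_k,p_k}(\Omega)$ with $\cS(u_+;\Omega)=+\infty$. The conclusion follows since $|u|=2u_+-u$.
\end{proof}

\section{Decomposition of functions on a given domain}\label{sec_domain}

We finally prove Theorems~\ref{thm_pair} and~\ref{thm_domain}, starting from a sufficient condition.

\begin{proposition}\label{prop_suff}
Assume that \eqref{V} holds for some $\beta<\min_i\gamma_i$. Assume also that, for some $\eps>0$, each ball $B(x,r)$ with $x\in\Omega$ has a cut-off $\chi$ such that
\begin{equation}\label{short}
\iint_{|y-z|\le t}\frac{|\delta\chi(y,z)|^{p_i}}{|y-z|^{\gamma_i}}\dif y\dif z\lesssim\Bigl(\frac tr\Bigr)^\eps\frac{V(x,r)^2}{r^{\gamma_i}}\qquad\text{for all $i$ and }0<t\le r .
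\end{equation}
Then \eqref{E} holds.
\end{proposition}

If \eqref{V} holds with $\beta<\gamma$ and if $\psi:\Omega\to[0,1]$ vanishes outside $B(x,2r)$, a decomposition into dyadic annuli gives, for every $t>0$ and $p\ge1$,
\begin{equation}\label{tail}
\iint_{|y-z|>t}\frac{|\delta\psi(y,z)|^p}{|y-z|^\gamma}\dif y\dif z\lesssim\max\Bigl(1,\frac tr\Bigr)^\beta\frac{V(x,r)^2}{t^\gamma}.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop_suff}]
Let $\cM(u)<+\infty$. Let $A_m$ be a maximal subset of $\Omega$ whose points are at mutual distance at least $2^{-m}$. The sets $B_a=\Omega\cap B(a,2^{-m})$, $a\in A_m$, cover $\Omega$, and their dilates by a fixed factor have bounded overlap. We define $\varphi_a$ by \eqref{pou} from the given cut-offs, and we set
\[
c_a=\fint_{B_a}u,\qquad w^i_a=2^{m\gamma_i}|B_a|^2,\qquad P_j=\{(x,y)\ ;\ 2^{-j-1}<|x-y|\le2^{-j}\}.
\]
Then \eqref{decay} holds with $w^i_{ab}=w^i_a$ and a possibly smaller $\eps$: we use \eqref{short} when $j>m$ and \eqref{tail} when $j\le m$. If $a\in A_m$, $b\in A_m\cup A_{m+1}$ and $|a-b|\le5\cdot2^{-m}$, then \eqref{jensen} and \eqref{V} give
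\begin{equation}\label{coef}
\min_iw^i_a|c_a-c_b|^{p_i}\lesssim\iint_{B_a\times B_b}\min_i2^{m\gamma_i}|\delta u|^{p_i}\lesssim\cM(u).
\end{equation}
Summing the first inequality, we get
\[
\sum_m\sum_{(a,b)\in\Gamma_m}\min_iw_a^i|c_a-c_b|^{p_i}\lesssim\iint\min_i\sum_{2^m|x-y|\le7}2^{m\gamma_i}|\delta u|^{p_i}\lesssim\cM(u).
\]

By Lebesgue's differentiation theorem, $U_m\to u$ almost everywhere as $m\to+\infty$. Let now $B\subset\Omega$ be bounded and $2^{-m}\ge\diam B$. A bounded number of functions $\varphi_a$, $a\in A_m$, do not vanish identically on $B$. If $b$ is one of these indices, then $\delta U_m=\sum_a(c_a-c_b)\delta\varphi_a$ on $B\times B$. By \eqref{short} and \eqref{coef}, each term satisfies, for some $i$,
\[
\iint_{B\times B}\frac{|(c_a-c_b)\delta\varphi_a|^{p_i}}{|x-y|^{\gamma_i}}\lesssim(2^m\diam B)^\eps\cM(u).
\]
Hence $\delta U_m\to0$ in measure on $B\times B$ as $m\to-\infty$, and Proposition~\ref{prop_synth} applies.
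\end{proof}

\begin{remark}
This proof and that of Proposition~\ref{prop_synth} hold unchanged on any metric space with a Borel regular measure for which balls have positive finite measure. Under \eqref{V}, the Lipschitz cut-offs satisfy \eqref{short} as soon as $V(x,t)\lesssim(t/r)^{\beta'}V(x,r)$ for $t\le r\le\diam\Omega$, with some $\beta'>n-\min_i(1-s_i)p_i$; for larger $r$ one takes $\chi=1$. In particular \eqref{E} holds for all exponents on every Ahlfors $n$-regular space, which includes the domains and manifolds of \cite{RVS}.
\end{remark}

We turn to the necessity of the volume condition.

\begin{lemma}\label{lem_nec}
Let $\Omega$ be open and connected, $\ell=2$, $p_1\ne p_2$ and $\gamma_1<\min(\gamma_2,p_1+1)$. If \eqref{E} holds, then \eqref{V} holds for some $\beta<\gamma_1$.
\end{lemma}

\begin{proof}
Let $W$ be the potential \eqref{potential} with $\gamma=\gamma_1$. It suffices to prove that
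\begin{equation}\label{goal}
W(x_0,r_0)\lesssim V(x_0,r_0)\,r_0^{-\gamma_1}\qquad\text{for all }x_0\in\Omega\text{ and }r_0>0 .
\end{equation}
Indeed, the function $T(r)=\int_r^\infty V(x_0,t)t^{-\gamma_1-1}\dif t\simeq W(x_0,r)$ then satisfies $\eps T(r)\le-rT'(r)$ for some $\eps>0$. For $R\ge r$ this gives
\[
V(x_0,R)R^{-\gamma_1}\lesssim T(R)\le(r/R)^\eps T(r)\lesssim(r/R)^\eps V(x_0,r)r^{-\gamma_1}.
\]

Fix $\beta\in(\gamma_1,\gamma_2)$. The continuous function $t\mapsto V(x_0,t)/t^\beta$ tends to $+\infty$ at $0$ and to $0$ at infinity. Let $\Lambda$ be its maximum on $[r_0,+\infty)$, attained at $R$, and let $r$ be the largest number in $(0,r_0]$ at which it equals $\Lambda$. Then $V(x_0,t)\le\Lambda t^\beta$ for $t\ge r$, with equality at $r$ and at $R$. We claim that
\begin{equation}\label{claim}
W(x_0,r)\lesssim\Lambda r^{\beta-\gamma_1}=V(x_0,r)\,r^{-\gamma_1}.
\end{equation}
Since $W(x_0,r)\gtrsim\Lambda R^{\beta-\gamma_1}$, the claim implies $r\simeq r_0\simeq R$, and thus \eqref{goal}.

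The claim is clear if $\Omega\subset B(x_0,2r)$. Otherwise, by connectedness, there is $x_1\in\Omega$ with $|x_1-x_0|=2r$. Let $\rho$ be the largest of the numbers $r/2,r/4,\dots$ such that $V(x_1,2\rho)\le2^\beta V(x_1,\rho)$; it exists because $\beta>n$. By the maximality of $\rho$, we have $V(x_1,t)\lesssim\Lambda t^\beta$ for all $t\ge\rho$. We set $X=\Omega\cap B(x_1,\rho)$ and $Y=\Omega\cap B(x_0,r)$, so that $|X|\lesssim|Y|=\Lambda r^\beta$. The cut-off $\chi$ for $B(x_1,\rho)$ given by Lemma~\ref{lem_cut} equals $1$ on $X$ and $0$ on $Y$.

Let $K\ge1$ and $L=Kr$. Since $p_1\ne p_2$, we can choose $\lambda>0$ with $\lambda^{p_1}L^{-\gamma_1}=\lambda^{p_2}L^{-\gamma_2}$. To estimate $\cM(\lambda\chi)$, we use the index $1$ at distances smaller than $L$ and the index $2$ beyond. With Lemma~\ref{lem_cut} at distances smaller than $\rho$, and the volume bound at larger distances, we get
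\begin{equation}\label{testM}
\cM(\lambda\chi)\lesssim V(x_1,2\rho)\,\Lambda\bigl(\lambda^{p_1}L^{\beta-\gamma_1}+\lambda^{p_2}L^{\beta-\gamma_2}\bigr)\lesssim|X|\lambda^{p_1}\Lambda L^{\beta-\gamma_1}.
\end{equation}
If $\lambda\chi=f_1+f_2$, the averages of some $f_i$ on $X$ and on $Y$ differ by at least $\lambda/2$. If $i=2$, then $\cE_2(f_2)\gtrsim|X||Y|\lambda^{p_2}r^{-\gamma_2}$. If $i=1$, then for every $z\in\Omega$,
\[
\lambda^{p_1}\lesssim\fint_X|f_1-f_1(z)|^{p_1}+\fint_Y|f_1-f_1(z)|^{p_1},
\]
and we integrate against $(r+|x_0-z|)^{-\gamma_1}\dif z$. Altogether,
\begin{equation}\label{testS}
\cS(\lambda\chi)\gtrsim|X|\lambda^{p_1}\min\bigl(K^{\gamma_2-\beta}\Lambda L^{\beta-\gamma_1},\,W(x_0,r)\bigr).
\end{equation}
We fix $K$ large in terms of the constant in \eqref{E}. Then \eqref{testM} and \eqref{testS} force \eqref{claim}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_pair}]
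The necessity is Lemma~\ref{lem_nec}. Conversely, under \eqref{V} the cut-offs of Lemma~\ref{lem_cut} satisfy \eqref{short}, as one sees by integrating their estimate over $\Omega\cap B(x,2r)$. Proposition~\ref{prop_suff} then applies.
\end{proof}

It remains to extract cut-offs from \eqref{E}. We say that a family of cut-offs, one for each ball $B(x,r)$ with $x\in\Omega$, is \emph{$(s,p)$-admissible} if $|\chi|^p_{W^{s,p}(\Omega)}\lesssim V(x,r)^2/r^{n+sp}$.

\begin{lemma}\label{lem_cap}
Assume that \eqref{V} holds for every $\beta>n$, and that \eqref{E} holds for two pairs of exponents with $p_1\ne p_2$ and $s_1p_1>n$. If there is an $(s,p_1)$-admissible family for some $s>s_1$, then there is a family that is both $(s_1,p_1)$-admissible and $(s_2,p_2)$-admissible.
\end{lemma}

\begin{proof}
We fix $\beta>n$ with $2\beta<\gamma_1$ and $\beta<\gamma_2$. Let $\chi$ be the given cut-off for $B(x,r)$, and write $N_i(g)=r^{\gamma_i}V(x,r)^{-2}\cE_i(g)$. By assumption and by \eqref{tail}, $N_1(\chi)\lesssim1$.

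Given $K\ge1$ and $t\in(0,1)$, we choose $\lambda$ with $\lambda^{p_1}r^{-\gamma_1}=K\lambda^{p_2}r^{-\gamma_2}$. Using the index $1$ at distances smaller than $tr$, and the index $2$ together with \eqref{tail} beyond, we get
\[
\cM(\lambda\chi)\lesssim\lambda^{p_1}r^{-\gamma_1}V(x,r)^2\bigl(t^{(s-s_1)p_1}+K^{-1}t^{-\gamma_2}\bigr).
\]
Given $\eta\in(0,1)$, we take $t$ small and then $K$ large, independently of the ball. By \eqref{E}, we have $\chi=g_1+g_2$ with $N_1(g_1)+K^{-1}N_2(g_2)\le\eta$.

For $y\in\Omega\cap B(x,3r)$ and $k\ge-2$, Jensen's inequality and \eqref{V} show that the averages of $g_1$ on $\Omega\cap B(y,2^{-k}r)$ and on $\Omega\cap B(y,2^{-k-1}r)$ differ by at most $C(2^{-k(\gamma_1-2\beta)}\eta)^{1/p_1}$. Similarly, its averages on $\Omega\cap B(y,4r)$ and on $\Omega\cap B(x,r)$ differ by at most $C\eta^{1/p_1}$. We fix $\eta$ small and we transfer a constant from $g_1$ to $g_2$, so that $|g_1|\le1/3$ almost everywhere in $\Omega\cap B(x,3r)$.

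Let $\tilde\chi=\min((3g_2-1)_+,1)$ in $\Omega\cap B(x,3r)$ and $\tilde\chi=0$ elsewhere. After a change on a null set, $\tilde\chi$ is a cut-off for $B(x,r)$. We have $|\delta\tilde\chi|\le3|\delta g_2|$ for pairs of points in $B(x,3r)$. The other pairs that contribute are at distance at least $r$, and they are controlled by \eqref{tail}. Hence $N_i(\tilde\chi)\lesssim1+N_i(g_2)\lesssim1$ for $i=1,2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_domain}]
If \eqref{cap} holds with $s>\max_is_i$ and $p=\max_ip_i$, then \eqref{short} holds with $\eps=\min_i(s-s_i)p_i$. The sufficiency follows thus from Proposition~\ref{prop_suff}.

Conversely, Lemma~\ref{lem_nec}, applied with $\gamma_1$ close to $n$ and $p_1$ large, gives \eqref{V} for every $\beta>n$. Given $s$ and $p$, we choose $s'\in(s,1)$, $P>\max(p,n/s)$ and $P'>\max(P,4n)$. The $(1/r)$-Lipschitz cut-offs are $(1/2,P')$-admissible, by \eqref{tail} and because $P'\ge n+P'/2$. Lemma~\ref{lem_cap}, applied to the pairs $(1/4,P')$ and $(s',P)$, gives an $(s',P)$-admissible family. A second application, to the pairs $(s,P)$ and $(s,1)$, gives cut-offs that satisfy the inequality in \eqref{cap} for $q=1$ and for $q=P$. H\"older's inequality gives the intermediate values of $q$.
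\end{proof}

\begin{remark}\label{rem_cusp}
Let $n\ge2$, $\kappa>1$ and $\Omega=\{(x',x_n)\ ;\ 0<x_n<1,\ |x'|<x_n^\kappa\}$. For $x\in\Omega$ and $r\le1$, we have $V(x,r)\simeq r\min(r,(x_n+r)^\kappa)^{n-1}$, so the least exponent in \eqref{V} is $\beta=1+\kappa(n-1)$. For the exponents of Theorem~\ref{thm_pair}, the estimate \eqref{E} holds therefore if and only if $s_1p_1>(\kappa-1)(n-1)$.

The identity \eqref{I} also fails on $\Omega$ for suitable exponents. We take $n<\gamma_1<\beta<\gamma_2<p_2<p_1$, with $p_2$ so close to $p_1$ that $\alpha=(\gamma_2-\gamma_1)/(p_2-p_1)$ satisfies $\gamma_1-\alpha p_1>2\beta$. Let $\vartheta=\beta/(\gamma_1-\alpha p_1-\beta)\in(0,1)$, and let $\phi:\Rset\to[0,1]$ be Lipschitz, equal to $1$ on $[2,3]$ and supported in $[1,4]$. For $k\ge1$, we set $h=8^{-k}$, $L=h^\vartheta$, $\lambda=L^\alpha$ and $f_k(x)=\lambda\phi(x_n/h)$. As in \eqref{testM},
\[
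\cM(f_k)\lesssim h^\beta\lambda^{p_1}L^{\beta-\gamma_1}=1 .
\]
Since the supports are disjoint, $u=\sum_kk^{-2}f_k$ satisfies $\cM(u)<+\infty$. The argument for \eqref{testS}, with $X=\Omega\cap\{2h<x_n<3h\}$ and $Y=\Omega\cap\{4h<x_n<5h\}$, gives
\[
\cS(u)\gtrsim k^{-2p_1}\min\bigl((L/h)^{\gamma_2-\beta},L^{\gamma_1-\beta}\bigr)
\]
for every $k$, and so $\cS(u)=+\infty$. The Lipschitz assumption of \cite{RVS} cannot thus be replaced by H\"older continuity of the boundary, whatever the H\"older exponent in $(0,1)$.
\end{remark}

\end{document}
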